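\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Zed}{\mathbb Z}
\newcommand{\Real}{\mathbb R}
\newcommand{\Rat}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\New}{\mathsf{New}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[2-Morse functions and Hilbert's tenth problem]{Bi-filtrations of 2-Morse functions and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{Primary class:} 57R45. \emph{Secondary class:} 55N31, 57R65, 03D35.
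\newline\noindent\emph{Keywords:} Bi-filtration, Pareto set, Cerf graphic, Persistent homology, Undecidability}

\begin{abstract}
A generic smooth function $f:M\to\Real^2$ builds a closed manifold by cell attachments, in a pattern recorded by a finite plane graph, its Pareto diagram. This paper asks which diagrams occur. The main result is that for every closed manifold of dimension at least five the question is undecidable, so the Morse inequalities for two functions have no effective completion. More precisely, every Diophantine system has a diagram whose realizations produce, as cross-ratios in their first persistent homology, exactly the integer solutions of the system. The realization problems for singular value sets and for Cerf graphics are shown to be undecidable as well.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Morse theory is used in two directions. A function describes the topology of a manifold, and the topology restricts the critical data that a function can have. For real-valued functions the restrictions are often known completely:
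\begin{enumerate}
\item[(1)] On a closed simply connected manifold of dimension at least six, the integral Morse inequalities are the only constraints on the numbers of critical points \cite{Sm62}.
\item[(2)] On the sphere $S^m$, $m\geq2$, a list of indices, ordered by critical value, occurs exactly when it begins with $0$, ends with $m$, and its other entries can be grouped in pairs consisting of an $i$ and a later $i+1$. The pairs are the finite bars of a barcode.
\end{enumerate}
This paper is about whether such a theory can exist for two functions.

\medskip

Let $M$ be a closed manifold and $f=(f_1,f_2):M\to\Real^2$ a smooth function. Its \emph{bi-filtration} is the family of sets
\[
M_c=\{f_1\leq a\}\cap\{f_2\leq b\},\qquad c=(a,b)\in\Real^2 .
\]
A Morse theory of several functions was proposed by Smale \cite{Sm75} in connection with Pareto optimality, and Wan \cite{Wan} proved Morse inequalities for two functions under a no-cycle condition. The subject has returned through multi-parameter persistent homology. By the work of Cerri, Ethier and Frosini \cite{CEF}, Budney and Kaczynski \cite{BK}, and Assif and Baryshnikov \cite{AB}, the homotopy-type of $M_c$ for generic $f$ changes only along a finite graph in the plane, and crossing an edge attaches a single cell. We call this graph, with each edge labelled by the dimension of its cell, the \emph{Pareto diagram} of $f$. It is the two-parameter version of the list of indices in (2). Bubenik and Catanzaro \cite{BC} give a parallel description for one-parameter families of functions.

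\medskip

Budney and Kaczynski derive Morse inequalities along persistence paths through the diagram, with no condition on cycles. They also raise the prospect that smooth bi-filtrations are more tractable than the arbitrary persistence modules of Carlsson and Zomorodian \cite{CZ}. There is evidence for this in neighbouring problems. For maps of surfaces, the realization of prescribed singular curves is a combinatorial question \cite{Hae,FT}. For paths of functions on $\Real^n$ that are linear at infinity, with indices between $2$ and $n-2$, a graphic of critical values occurs if and only if it has a graded normal ruling. This finite condition is due to Chekanov and Pushkar \cite{CP}, with a proof of sufficiency by Fuchs and Rutherford \cite{FR}. One might therefore expect that the known inequalities can be strengthened to a characterization of Pareto diagrams, at least on spheres.

\medskip

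We begin Section~\ref{sec:diagrams} by defining diagrams as finite combinatorial objects, taken up to homeomorphism of the plane. The main result is that no such characterization can be effective.

\begin{theorem}\label{thm:main}
Let $M$ be any closed manifold of dimension $m\geq5$. There is no algorithm that decides whether a given diagram is the Pareto diagram of a generic $2$-Morse function $M\to\Real^2$. There is also no algorithm that decides whether it is the Pareto diagram of such a function on some closed manifold.
\end{theorem}

The reason lies in the persistent homology. In this paper a \emph{system} $\E$ is a finite set of equations
\begin{equation}\label{eq:system}
z_l=z_i+z_jz_h,\qquad 0\leq l,i,j,h\leq k,
\end{equation}
in unknowns $z_2,\dots,z_k$, where $z_0=0$ and $z_1=1$. Sums, products and equalities can all be written in this form. So any polynomial equation over $\Zed$ becomes a system once auxiliary unknowns are introduced.

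\begin{theorem}\label{thm:universal}
Fix a closed manifold $M$ of dimension $m\geq5$. There is an algorithm that assigns to each system $\E$ a diagram $D_\E$ with the following properties.
\begin{enumerate}
\item[(a)] Every realization $f$ of $D_\E$, on any closed manifold, determines an integer solution $\kappa(f)$ of $\E$. Its coordinates are cross-ratios computed from the rational persistent homology of $f$ in degree one.
\item[(b)] Every integer solution of $\E$ equals $\kappa(f)$ for a realization $f:M\to\Real^2$ of $D_\E$.
\end{enumerate}
\end{theorem}

In particular, the persistence modules of smooth functions with one and the same diagram can be as complicated as any Diophantine set. The construction takes place in a small ball of $M$, and no group with unsolvable word problem is involved. It also applies to singular value sets of $2$-Morse functions and to Cerf graphics (Theorem~\ref{thm:cerf}).

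\medskip

Section~\ref{sec:ribbons} proves (a). The mechanism is the interaction of $H_1$ with the connected components of $M_c$, which rulings do not see. When two edges of index one cross, the corresponding handles can slide over each other, and their homology classes are forgotten. If each handle lies in a component of its own, no slide is possible (Lemma~\ref{lem:ribbon}). A diagram can thus store any number of vectors in a lattice, and its cusps can require one vector to lie in the span of others. We pass from span conditions to equations by von Staudt's constructions. That step is classical: it underlies Mn\"ev's universality theorem \cite{Mn}, and the closest version to ours is the encoding of polynomial equations in linear network codes by Dougherty, Freiling and Zeger \cite{DFZ}.

\medskip

Section~\ref{sec:handles} proves (b) and draws the consequences. The difficulty is to realize all solutions, however large, with the same diagram. The size of a solution is absorbed by handle slides and isotopies, which leave no trace on the critical values.

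\medskip

Section~\ref{sec:ext} lists questions that remain open.

\section{Pareto diagrams and graphics}\label{sec:diagrams}

A \emph{$2$-Morse function} is a smooth map to the plane whose singularities are folds and cusps \cite{Wan,GK}. A point of $M$ is a \emph{Pareto point} of $f$ if $\lambda\,df_1+(1-\lambda)\,df_2$ vanishes there for some $\lambda\in[0,1]$. The images of these points form arcs of non-positive slope. A \emph{tail} is a vertical ray going up from the image of a critical point of $f_1$, or a horizontal ray going right from the image of a critical point of $f_2$. Let $P(f)$ be the union of the arcs and the tails.

We call a $2$-Morse function \emph{generic} if $f_1$ and $f_2$ are Morse, their critical points are fold points of $f$, and the branches of $P(f)$ meet only in transverse double points, away from the cusps and the feet of the tails. This can be achieved by a small perturbation \cite{Wan,AB}. Then $P(f)$ is a finite graph whose vertices are crossings, cusps and feet. Each edge has a lower side and an upper side, the latter in the direction $(1,1)$. We use two facts from \cite[\S2]{BK} and \cite[\S3]{AB}.

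\begin{itemize}
\item[(P1)] If $c\notin P(f)$, then $M_c$ is a compact manifold with corners, and $M_{c'}\subset M_{c''}$ is a homotopy-equivalence for all $c'\preceq c''$ near $c$. Here $\preceq$ is the product order.
\item[(P2)] When $c$ crosses an edge in an increasing direction, $M_c$ changes up to homotopy by the attachment of one cell. Its dimension, the \emph{index} of the edge, is the index of the fold when the edge is an arc. For a tail it is determined by the index of the fold at its foot and the side to which that fold curves.
\end{itemize}

\begin{definition}\label{def:diagram}
A \emph{diagram} is a finite plane graph, possibly with unbounded edges, taken up to homeomorphism of the plane. Each edge carries an upper side and an index and is marked as an arc or a tail. Each vertex is marked as a crossing, a cusp or a foot. A \emph{realization} of a diagram is a generic $2$-Morse function $f$ on a closed manifold, together with a homeomorphism of the plane taking the diagram to $P(f)$ and preserving these data.
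\end{definition}

Our diagrams are assembled from the pictures of Cerf theory \cite{Cerf}.

\begin{definition}\label{def:graphic}
A \emph{graphic} is a finite sequence of words in the non-negative integers, each obtained from the previous one by a specified move. The moves are a \emph{crossing}, which transposes two adjacent letters, a \emph{birth}, which inserts adjacent letters $i,\,i+1$, and a \emph{death}, which removes such a pair. We draw a graphic in a rectangle, from left to right. Each word is read from bottom to top, letters trace out \emph{strands}, and births and deaths are cusps. A graphic is \emph{closed} if its first and last words are the single letter $0$. The left-right mirror image of $\Gamma$ is written $\overline\Gamma$.
\end{definition}

The critical values of a generic path of functions, labelled by their Morse indices, form a graphic. All our functions on $\Real^n$ will equal $|\xi|^2$ outside a compact set. A generic path that begins and ends at $|\xi|^2$ will be called a \emph{loop}. Its graphic is closed.

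\begin{example}[Splicing]\label{ex:splice}
Let $M$ be closed of dimension $m=n+1$. Use the coordinates $s=(a-b)/2$ and $t=(a+b)/2$ on the plane, and write a map to the plane as $(v+u,v-u)$, so that $s=u$ and $t=v$. Choose $v$ with a unique, non-degenerate, absolute minimum of value $0$. For some $0<\eta<1/16$, the set $\{v\leq\eta\}$ has coordinates $(s,\xi)\in\Real\times\Real^n$ in which $v=s^2+|\xi|^2$. Let $u=s$ there. After a perturbation away from this set we have a generic, stable map $f_0$, which we fix once and for all. In the half-plane $t<\eta$, its Pareto diagram is the parabola $t=s^2$, of index $0$. For a closed graphic $\Gamma$, let $D(\Gamma)$ be the diagram obtained from $P(f_0)$ by replacing a short piece of the parabola with $\Gamma$.

Suppose that $\Gamma$ is the graphic of a loop $F_\sigma$ on $\Real^n$, with $F_\sigma=|\xi|^2$ for $|\sigma|\geq1$. Fix $\delta>0$ with $\delta^2<\eta/2$, and replace $v$ in the chart by
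\[
v(s,\xi)=s^2+\epsilon^2F_{s/\delta}(\xi/\epsilon).
\]
For small $\epsilon$ the change is supported inside the chart, the altered values stay below $\eta$, and $|\partial v/\partial s|<1$ throughout the chart. Thus $f_1$ and $f_2$ have no critical points there, and the Pareto points there are the points with $\partial v/\partial\xi=0$. So the new map $f$ realizes $D(\Gamma)$.

For $c=(s_0,t)$ with $t<\eta$ we have $M_c=\{v+|s-s_0|\leq t\}$. Moving $s$ towards $s_0$ is a deformation retraction of this set onto its slice $s=s_0$. Hence this part of the bi-filtration is equivalent to the family of sublevel sets of the loop.
\end{example}

An arbitrary realization of $D(\Gamma)$ need not come from a loop, since it may have many singular points that are not Pareto. The next definition records the structure it does have. A path in the rectangle of a graphic is \emph{ascending} if its ends are off the graphic, it avoids the vertices, and it crosses strands only from their lower to their upper side.

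\begin{definition}\label{def:filtration}
A \emph{filtration over} $\Gamma$ assigns a space $X_c$ to each point $c$ of the rectangle off $\Gamma$, and a homotopy class of maps $X_c\to X_{c'}$ to each ascending path from $c$ to $c'$, respecting constant paths and concatenation. We require $X_c=\emptyset$ in the lowest region, and the following.
\begin{itemize}
\item[(F1)] The map is unchanged when the path is deformed with its ends fixed. This includes pushing it across a crossing or a cusp.
\item[(F2)] Crossing one strand of index $i$ is, up to homotopy, the attachment of an $i$-cell.
\item[(F3)] The four maps around a crossing form a homotopy pushout square.
\end{itemize}
\end{definition}

The sublevel sets of a generic path of functions have these properties by ordinary Morse theory. In particular, (F3) holds because two critical points on the same level give disjoint handles.

\begin{lemma}\label{lem:local}
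Every realization $f$ of $D(\Gamma)$, on any closed manifold $M$, gives a filtration over $\Gamma$ with spaces $M_c$.
\end{lemma}

\begin{proof}
Definition~\ref{def:filtration} is invariant under homeomorphism, so we may work in $P(f)$. The region of $P(f)$ containing the points with $t\ll0$ has $M_c=\emptyset$. It is the only region that is not on the upper side of any edge, as one sees by following generic lines of slope one downwards. It is therefore the region below $\Gamma$.

Subdivide an ascending path into short steps. A step from $c$ to $c'$ inside a region gives the equivalences $M_c\supset M_{c''}\subset M_{c'}$ of (P1), where $c''$ is a nearby lower bound. A step across an edge can be taken to be increasing, and it gives an inclusion. Since diagrams of inclusions commute, the composite is independent of the choices and is unchanged by deformations that avoid the vertices. Now take a short segment of slope one through a crossing or a cusp, and translate it slightly to either side. Its ends stay off $P(f)$, so the two inclusions agree up to the equivalences of (P1). This proves (F1), and (F2) is (P2).

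For (F3), note that two fold arcs with distinct negative slopes meet at a crossing of $\Gamma$. Choose a small box $Q$ centred there, of width $\alpha$ and height $\beta$, with $-\beta/\alpha$ strictly between the two slopes. The steeper arc leaves $Q$ through the horizontal sides, and the other through the vertical sides. The corners $c_S$ (lower left), $c_W$, $c_E$ and $c_N$ (upper right) lie in the four adjacent regions. We claim that there is a vector field $\nu$ near $f^{-1}(Q)$ such that
\begin{itemize}
\item $df_1(\nu)/\alpha+df_2(\nu)/\beta<0$ over $Q$,
\item $df_1(\nu)<0$ over the vertical sides, and $df_2(\nu)<0$ over the horizontal sides.
\end{itemize}
By a partition of unity it is enough to find such a vector at each point. At a point that is not Pareto, some vector decreases both $f_1$ and $f_2$. At a Pareto point over the steeper arc, take the vector along the fold that moves downwards. Over the other arc, take the one that moves to the left. In both cases the first inequality follows from the choice of $\beta/\alpha$.

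Let $Q_-$ be the union of the left and bottom sides. A flow line starting over $Q$ cannot leave through the other two sides, and it reaches $f^{-1}(Q_-)$ transversely in bounded time. So $f^{-1}(Q)$ deformation retracts onto $f^{-1}(Q_-)$, and hence $M_{c_N}$ deformation retracts onto $M_{c_W}\cup M_{c_E}$. Finally $M_{c_W}\cap M_{c_E}=M_{c_S}$, and inclusions of compact manifolds with corners are cofibrations. The square is therefore a homotopy pushout.
\end{proof}

\section{Ribbons and programs}\label{sec:ribbons}

In this section a filtration over a closed graphic is fixed, homology has integer coefficients, and $\spn{S}$ is the subgroup generated by $S$. A \emph{level line} is a path that runs from left to right through part of the rectangle without meeting the graphic. The groups $H_1(X_c)$ along a level line are canonically identified, and we speak of the homology of the line.

\begin{definition}\label{def:ribbon}
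A \emph{ribbon} is a strand of index $0$ together with a strand of index $1$ running immediately above it, such that any other strand that meets one of them passes straight through both.
\end{definition}

Crossing a ribbon changes a space $X$ into $X'=(X\sqcup\mathrm{pt})\cup e^1$. We call the ribbon \emph{good} at that place if both ends of $e^1$ are attached to the new point, so that $X'=X\sqcup S^1$. Equivalently, $X'$ has a non-contractible component that does not meet $X$. If a level line runs above a good ribbon, the vertical path carries this circle to an element of the homology of the line. This element, defined up to sign, is the \emph{class} of the ribbon.

\begin{lemma}\label{lem:ribbon}
A ribbon that somewhere consists of the two lowest strands is good along its whole length. Its class in a level line running above it is constant.
\end{lemma}

\begin{proof}
Where the ribbon is lowest we have $X=\emptyset$, so it is good there. By (F1), neither goodness nor the class changes as we move past a vertex that is not on the ribbon. Suppose that a strand passes through the ribbon. Pasting the two squares of (F3) gives a homotopy pushout
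\[
\begin{array}{ccc}
X&\longrightarrow&X'\\
\downarrow&&\downarrow\\
Y&\longrightarrow&Y'
\end{array}
\]
whose rows cross the ribbon on the two sides of that strand. Thus $Y'=(Y\sqcup\mathrm{pt})\cup e^1$, with the same number of ends on the new point as in $X'$. One row is good exactly when the other is, and then the circle of $X'$ maps to the circle of $Y'$ by a homotopy-equivalence. The vertical path from $X'$ to the level line passes through $Y'$, so the two classes agree.
\end{proof}

A \emph{block} is a ribbon followed by one more strand of index $1$, its \emph{tether}. So a block reads $011$. A word is \emph{standard} if it has the form
\[
0\;B_1\cdots B_r\;\omega,
\]
where the $B_j$ are blocks and all letters of $\omega$ are at least $2$. We call the first strand the \emph{root}.

\begin{lemma}\label{lem:standard}
At a standard word whose ribbons are good, let $X_j$ be the space just above $B_j$, and let $X_0$ be the space just above the root. Then $H_1(X_j)$ is freely generated by the circles of the first $j$ ribbons.
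\end{lemma}

\begin{proof}
The top region of a closed graphic carries a contractible space, and cells of dimension at least two do not affect components. So $X_r$ is connected. It is built from a point, $r$ disjoint circles and $r$ tethers, so every tether joins two different components. The claim follows.
\end{proof}

We use two pieces of graphic that join standard words. In a \emph{swap}, two adjacent blocks pass through each other, with nine crossings. The \emph{insertion} $I_j$, for $0\leq j\leq r$, has five steps.
\begin{enumerate}
\item[1.] A pair $01$ is born just above $B_j$, or just above the root if $j=0$.
\item[2.] A pair $12$ is born just above that pair.
\item[3.] The two new strands of index $1$ cross. The three lowest new strands now form a block $B$.
\item[4.] The ribbon of $B$ descends to the very bottom and returns.
\item[5.] The new strand of index $2$ rises through $B_{j+1},\dots,B_r$.
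\end{enumerate}
The final word is $0\,B_1\cdots B_j\,B\,B_{j+1}\cdots B_r\,2\,\omega$. Every ribbon below begins in an insertion or ends in a mirrored one. By step 4 and Lemma~\ref{lem:ribbon}, all of them are good.

\begin{lemma}\label{lem:insert}
In any level line running above the new strands of $I_j$ and all the blocks, the class of the new ribbon lies in the span of the classes of the first $j$ ribbons. The same holds for the ribbon removed by $\overline{I_j}$.
\end{lemma}

\begin{proof}
Just after step 3, consider the vertical path that starts above $B_j$ and crosses the four new strands. Pushing it left, across the crossing and the two cusps, gives a path inside one region. So it induces a homotopy-equivalence. The new circle maps to the space at the top of this path, and its homology class there comes from $H_1(X_j)$. Now apply Lemma~\ref{lem:standard}. The second statement is the mirror image of the first.
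\end{proof}

From now on blocks have names, and we use the same name for the class of the ribbon. Our words have the form
\[
0\;B_1\cdots B_r\;2\cdots2\mid\omega,
\]
where the bar marks a level line called the \emph{band}. Classes are taken in its homology, which we denote by $V$.

\begin{definition}\label{def:instructions}
Let $S$ be a set of $j$ blocks and let $e$ be a block not in $S$.
\begin{itemize}
\item The graphic $\New(w;S)$ consists of swaps that bring $S$ to the first $j$ places, followed by $I_j$. The new block is named $w$.
\item The graphic $\Test(e;S)$ begins with $\New(w;S)$, for a temporary name $w$. The new strand of index $2$ then rises until it is just below the band, and returns. Swaps bring $w$ to the first place and $e$ to the second, and $\overline{I_1}$ removes $e$. Finally $w$ is renamed $e$.
\end{itemize}
The swaps are chosen by any fixed rule. A \emph{program} is a concatenation of such graphics.
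\end{definition}

No strand of a program meets the band. By Lemmas~\ref{lem:ribbon} and \ref{lem:insert},
\begin{equation}\label{eq:semantics}
\begin{aligned}
\New(w;S)&\quad\text{forces}\quad w\in\spn S,\\
\Test(e;S)&\quad\text{forces}\quad e\in\spn w\subset\spn S,
\end{aligned}
\end{equation}
and the classes of all other blocks are unchanged. If $V$ is free and $e$ is primitive, then $e\in\spn w$ gives $w=\pm e$. In that case the test verifies $e\in\spn S$ and changes no class at all.

\begin{example}[An integer variable]\label{ex:step}
Suppose that $V$ has a basis $x,y,p$, and put $\Lambda=\spn{x,y}$. We think of $p+\Lambda$ as an affine plane. Its points are primitive vectors, and we normalize the sign of a class in $\pm(p+\Lambda)$ so that it lies in $p+\Lambda$. For $o\in p+\Lambda$ and $g\in\Lambda$, let $\Step(u;o,g)$ be the program
\[
\New(u;\{o,g\}),\quad \Test(o;\{u,g\}).
\]
The first instruction gives $u=\lambda o+\lambda' g$. Comparing coefficients of $p$ in the second gives $\lambda=\pm1$. So $u=o+zg$ for some integer $z$.
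\end{example}

Given a system $\E$ as in \eqref{eq:system}, we define a program $\Pi_\E$. It starts with four blocks $x,y,p,d$. The symbols $u_0$ and $v_0$ are alternative names for $p$.
\begin{enumerate}
\item[0.] $\Test(y;\{d\})$.
\item[1.] $\Step(u_i;p,x)$ and $\Step(v_i;p,y)$ for $1\leq i\leq k$. Then $\Test(x;\{p,u_1\})$ and $\Test(y;\{p,v_1\})$.
\item[2.] $\New(g_i;\{u_i,v_1\})$ and $\Test(y;\{g_i,x\})$ for $0\leq i\leq k$.
\item[3.] $\Test(v_i;\{u_i,g_1\})$ for $1\leq i\leq k$.
\item[4.] For each equation $z_l=z_i+z_jz_h$, with a new name $q$,
\[
\Step(q;v_h,x),\quad \Test(q;\{u_i,y\}),\quad \Test(u_l;\{q,g_j\}).
\]
\end{enumerate}

\begin{lemma}\label{lem:sound}
Suppose that $x,y,p$ form a basis of $V$ at the start of $\Pi_\E$. Then, for suitable signs, $u_i=p+z_ix$ for all $i$, where $(z_i)$ is an integer solution of $\E$.
\end{lemma}

\begin{proof}
Each block tested is $x$, $y$, or one already known to be a point of $p+\Lambda$. So no test changes a class.

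By Example~\ref{ex:step}, $u_i=p+z_ix$ and $v_i=p+z_i'y$ for some integers $z_i,z_i'$. The last two tests of line 1 give $z_1,z_1'\in\{\pm1\}$, and we choose the signs of $x$ and $y$ so that $z_1=z'_1=1$.

In line 2 we have $g_i=\lambda u_i+\lambda'v_1$ and $y=\rho g_i+\rho'x$. The coefficients of $y$ and $p$ give $\rho\lambda'=1$ and $\lambda+\lambda'=0$. So we may take $g_i=z_ix-y$. Line 3 then says that $z_i'y-z_ix$ is a multiple of $x-y$, that is, $z_i'=z_i$.

In line 4, the first two instructions give $q=p+z_ix+z_hy$. The third gives $u_l=q+\rho\,(z_jx-y)$ for some integer $\rho$. The coefficient of $y$ shows that $\rho=z_h$, and the coefficient of $x$ shows that $z_l=z_i+z_jz_h$.
\end{proof}

To run the program with handles we will need $x$ and $y$ to commute in the fundamental group. This requires a $2$-cell below the band. We must then prevent that cell from killing homology, and we do so by building the same space from both ends of the graphic.

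The \emph{opening} $O$ starts from the word $0$. Three insertions $I_0$ create blocks $p$, $y$ and $x$, in this order, and lead to the word $0\,B_xB_yB_p\,k_xk_yk_p$, where the $k$'s have index $2$. Next a pair of strands $r,b$ of indices $2,3$ is born just above $k_x$, and $r$ crosses $k_x$. The final word, with the band marked, is
\begin{equation}\label{eq:opening}
0\;B_xB_yB_p\;r\mid k_x\,b\,k_y\,k_p .
\end{equation}

\begin{lemma}\label{lem:opening}
At the end of $O$ we have $V=(\Zed x\oplus\Zed y\oplus\Zed p)/\spn{\mu x}$ for some integer $\mu$.
\end{lemma}

\begin{proof}
Consider the level line that runs just below $k_y$, from the end of the second insertion onwards. By Lemma~\ref{lem:standard} its homology is $\Zed y\oplus\Zed p$. By Lemma~\ref{lem:insert} with $j=0$, the class of $x$ in it is zero. At the word \eqref{eq:opening} we thus have maps
\[
\Zed x\oplus\Zed y\oplus\Zed p=H_1(X_3)\longrightarrow V\longrightarrow\Zed y\oplus\Zed p .
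\]
The first is onto and the composite has kernel $\Zed x$.
\end{proof}

Let $K$ be $\New(d;\{y\})$, followed by a swap that brings $d$ to the first place. Let $J$ and $J'$ be the graphics in which the first ribbon passes below the root, starting from the last words of $K$ and of $O$ respectively. Define
\begin{equation}\label{eq:gamma}
\Gamma_\E=L\cdot O\cdot K\cdot\Pi_\E\cdot\overline{\Pi_\E}\cdot J\cdot C\cdot\overline{J'}\cdot\overline O\cdot L' .
\end{equation}
Here $L$ and $L'$ are closed graphics, and $C$ is a graphic traversed by two disjoint level lines. One of them joins the bands at the two ends of $C$. The other lies just above the lowest ribbon at both ends. The graphics $L,C,L'$ will be chosen in Lemma~\ref{lem:frame}, independently of $\E$. For now any choice will do.

\begin{proposition}\label{prop:necessity}
In any filtration over $\Gamma_\E$, the classes $x,y,p$ at the start of $\Pi_\E$ form a basis of $V$. The filtration therefore determines an integer solution $(z_i)$ of $\E$.
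\end{proposition}

\begin{proof}
The band runs from the end of $O$ to the start of $\overline O$. By Lemma~\ref{lem:opening}, the classes $x,y,p$ generate $V$ and $y$ has infinite order. Line 0 of the program gives $y\in\spn d$ by \eqref{eq:semantics}, so $d$ has infinite order too.

The block $d$ is never tested. Its ribbon therefore runs unbroken through $\Pi_\E\cdot\overline{\Pi_\E}\cdot J$, and its class is constant. The lower level line of $C$ has homology $\Zed$. At the left end of $C$ a generator maps to $\pm d$. At the right end it maps to the class $x'$ of the first ribbon of the mirrored opening. Hence $x'=\pm d$.

Lemma~\ref{lem:opening}, read from the right, presents $V$ as $\Zed^3/\spn{\mu'x'}$. Since $x'$ has infinite order in $V$, we get $\mu'=0$. So $V\cong\Zed^3$, and its three generators $x,y,p$ are a basis. Now apply Lemma~\ref{lem:sound}.
\end{proof}

The lines spanned by $x,p,u_1,u_i$ lie in one plane of $V\otimes\Rat$, and $z_i$ is their cross-ratio, normalized so that the first three are $\infty,0,1$. Each line is the image of $H_1(X_c;\Rat)\cong\Rat$, for a point $c$ just above the corresponding ribbon where that ribbon is lowest. The maps involved are composites of structure maps and their inverses. So the solution depends only on the rational persistent homology in degree one.

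\section{Handle slides and realization}\label{sec:handles}

Fix $n\geq4$. We describe a Morse function on $\Real^n$, together with a gradient-like vector field, by its ordered handle decomposition. We use the following standard moves; see \cite[\S\S4--5]{Mil} and \cite{Cerf}, and \cite{L1,L2} for the versions with paths of functions.
\begin{itemize}
\item An attaching sphere can be moved by any isotopy of the level just below its handle. This includes slides over lower handles. Only the vector field changes, so nothing appears in the graphic.
\item If a handle is attached away from the handle just before it, the two can be exchanged by a path whose graphic is one crossing.
\item A complementary pair of handles can be created near any point of a regular level, by a path whose graphic is one birth.
\item If the attaching sphere of a handle meets the belt sphere of the handle just before it transversely in one point, the two can be cancelled by a path whose graphic is one death. The path is supported in a small neighbourhood of their cores.
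\end{itemize}

\begin{definition}\label{def:model}
A \emph{model} of a word $0\,B_1\cdots B_r\,2\cdots2\mid\omega$ is a function with this word and a handle decomposition of the following kind. In each block $w$, the $1$-handle $\ell_w$ of the ribbon has both feet on the $0$-handle $o_w$ of the ribbon, and the tether $t_w$ joins $o_w$ to the root.
\end{definition}

In a model, let $X$ be the sublevel set at the band, and let $H\subset X$ be the union of the root and the blocks. We take the $2$-handles of $X$ to be attached along disjoint circles in $\partial H$. After orienting the handles $\ell_w$, the group $\pi_1(H)$ is free on the blocks, with base point in the root. So each block \emph{represents} an element of $\pi_1(X)$, whose homology class is the class of its ribbon.

The next lemma is the converse of \eqref{eq:semantics}. The words in it may be arbitrarily long, while the graphics are fixed.

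\begin{lemma}\label{lem:run}
Let a model be given, and let $\spn S$ be the subgroup of $\pi_1(X)$ generated by a set $S$ of blocks.
\begin{enumerate}
\item[(a)] For each $\gamma\in\spn S$ there is a path with graphic $\New(w;S)$, ending at a model in which $w$ represents $\gamma$.
\item[(b)] If a block $e\notin S$ represents an element of $\spn S$, there is a path with graphic $\Test(e;S)$, ending at a model in which the new block $e$ represents the same element.
\end{enumerate}
These paths are supported in the interior of $X$, and the other blocks represent the same elements as before.
\end{lemma}

\begin{proof}
Distinct blocks of a model are disjoint, so swaps can always be performed. The handles $o_w$ and $\ell_w$ of a ribbon are not attached to any other handle, so they can always be moved to the bottom and back.

(a) Bring $S$ to the first $j$ places, and let $H_j$ be the union of these blocks with the root. Write $\gamma$ as a word $W$ in $S$. Create a pair $o_w,t_w$ with the foot of $t_w$ on the root, away from the attaching regions of the other handles of $X$. Then create a $1$-handle $\ell_w$ and a complementary $2$-handle $h$ in a small ball of $\partial o_w$.

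Slide one foot of $\ell_w$ along an embedded arc in $\partial(H_j\cup o_w\cup t_w)$ that leaves $o_w$, spells $W$, and returns to $o_w$. This boundary has dimension at least three. We can therefore choose the arc to miss the other foot, the feet of the later tethers and the attaching circles of the old $2$-handles of $X$, so that none of these moves. Now $h$ is attached along the word $wW^{-1}$ and meets the belt sphere $\Sigma$ of $\ell_w$ once, while the old $2$-handles miss $\Sigma$.

Both feet of $\ell_w$ are on $o_w$, so $\ell_w$ and $t_w$ can be exchanged. The ribbon can descend and return. The later blocks are attached away from $h$, so $h$ can rise through them. This is the insertion $I_j$.

(b) Apply (a) with a word $W$ in $S$ that equals $e$ in $\pi_1(X)$, and raise $h$ above the other $2$-handles of $X$. Let $Y$ be $\partial H$ cut open along $\Sigma$. Since $n\geq4$, the group $\pi_1(Y)$ is free on the old blocks. The attaching circle of $h$ consists of a passage over $\ell_w$ and an arc in $Y$ spelling $W^{-1}$.

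The old blocks and old $2$-handles present $\pi_1(X)$. So $e^{-1}$ is obtained from $W^{-1}$, in the free group, by multiplying by conjugates of old relators and their inverses. Each multiplication is achieved by sliding $h$ over an old $2$-handle along a path in $Y$. After these slides, $h$ still meets $\Sigma$ exactly once, and its arc in $Y$ represents $e^{-1}$. Lower $h$ until it is again the first $2$-handle. We may now move its attaching circle by any isotopy of $\partial H$.

Choose a circle $\tau\subset\partial H$ that meets only the root and the blocks $w$ and $e$, spells $we^{-1}$, agrees with the attaching circle of $h$ over $\ell_w$, and crosses the belt sphere of $\ell_e$ once. The two circles cut out arcs in $Y$ that are homotopic relative to their ends. If $n\geq5$, these arcs are isotopic by general position. If $n=4$, they differ by isotopy and finitely many crossing changes of the arc with itself. Each crossing change is achieved by the classical light bulb trick (recalled in \cite{Gab}): one strand is pushed along the arc to its end and swept over a parallel copy of the $2$-sphere $\Sigma$. In either case we may assume that $h$ is attached along $\tau$. The isotopy drags the attaching circles of the other $2$-handles, but it does not affect the blocks.

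Bring $w$ and $e$ to the first two places. Since $\tau$ misses the other blocks, $h$ can descend to just above the block $e$. Move the ribbon of $e$ down and back, exchange $\ell_e$ and $t_e$, cancel $\ell_e$ with $h$, and cancel $o_e$ with $t_e$. This is $\overline{I_1}$. The cancellations are supported away from the cores of the remaining blocks. These blocks therefore form a model and represent the same elements as before.
\end{proof}

We will run the program in the group
\[
G=\spn{x,y,p\mid xy=yx}\cong\Zed^2*\Zed .
\]

\begin{lemma}\label{lem:complete}
Each integer solution $(z_i)$ of $\E$ gives an assignment of elements of $G$ to the names in $\Pi_\E$, with $d=y$ and $u_i=px^{z_i}$, such that $w\in\spn S$ for every instruction $\New(w;S)$ and $e\in\spn S$ for every instruction $\Test(e;S)$.
\end{lemma}

\begin{proof}
Put $v_i=py^{z_i}$ and $g_i=v_1^{-1}u_i=y^{-1}x^{z_i}$. For the equation $z_l=z_i+z_jz_h$ put $q=v_hx^{z_i}$. Every $\Step(u;o,g)$ then has $u=og^z$, and so $o=ug^{-z}$, for an integer $z$. The remaining tests follow from the identities
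\begin{gather*}
y=d,\qquad x=p^{-1}u_1,\qquad y=p^{-1}v_1,\qquad y=x^{z_i}g_i^{-1},\\
v_i=u_ig_1^{-z_i},\qquad q=u_iy^{z_h},\qquad u_l=qg_j^{z_h}.
\end{gather*}
Those in the second row hold because $x$ and $y$ commute and $(z_i)$ is a solution.
\end{proof}

It remains to construct the parts of $\Gamma_\E$ that do not depend on $\E$.

\begin{lemma}\label{lem:frame}
There are graphics $L,C,L'$ as in \eqref{eq:gamma}, and a loop on $\Real^n$ with graphic
\[
L\cdot O\cdot K\cdot J\cdot C\cdot\overline{J'}\cdot\overline O\cdot L',
\]
such that the function between $K$ and $J$ is a model with $\pi_1(X)=G$, in which the blocks $x,y,p,d$ represent $x,y,p,y$.
\end{lemma}

\begin{proof}
Let $T$ be the Clifford torus in $S^3\subset\Real^4\subset\Real^n$, and let $T\times[-1,1]\subset S^3$ be a bicollar. Let $x,y\subset T$ be meridians of the solid tori on the negative and positive sides respectively, meeting in one point. Join the circles $x\times\{-\frac12\}$ and $y\times\{\frac12\}$ by the vertical segment over that point. A regular neighbourhood of this graph consists of a root, at the midpoint of the segment, and two blocks $B_x,B_y$. Adding one $2$-handle $r$ along the commutator gives $T\times[-1,1]$.

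The negative solid torus is filled in by a $2$-handle $k_x$ and a $3$-handle $b$. The attaching circle of $k_x$ runs once around the ribbon of $B_x$ and misses $r$. The attaching sphere of $b$ meets the belt sphere of $r$ once. The positive solid torus is filled in by handles $k_y$ and $b'$ in the same way.

Multiply all these handles by $D^{n-3}$, using a tubular neighbourhood $S^3\times D^{n-3}\subset\Real^n$. Outside this neighbourhood, attach to the root a small third block $B_p$, and a $2$-handle $k_p$ running once around its ribbon. Put
\[
X=\bigl(T\times[-1,1]\times D^{n-3}\bigr)\cup B_p,
\]
so that $\pi_1(X)=G$. We have two ordered handle decompositions
\[
0\;B_xB_yB_p\;r\mid k_x\,b\,k_y\,k_p
\qquad\text{and}\qquad
0\;B_yB_xB_p\;r\mid k_y\,b'\,k_x\,k_p,
\]
each with $X$ below the bar. Each admits the moves of $\overline O$. In the first, exchange $r$ and $k_x$, cancel $r$ with $b$, and then remove the three blocks in turn, each together with its own $2$-handle. The second is symmetric.

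In particular each decomposition fills a smooth ball in $\Real^n$. Such a ball is ambient isotopic to a round one. The decompositions therefore define Morse functions $\phi$ and $\phi'$ on $\Real^n$, with no other critical points and equal to $|\xi|^2$ outside a compact set. Each is the end of a path with graphic $O$.

Continue from $\phi$ by a path with graphic $K$, using Lemma~\ref{lem:run}(a) with $\gamma=y$, and then by $J$. Call the result $\phi_1$. Continue from $\phi'$ by $J'$, and call the result $\phi_1'$. Let $A$ and $A'$ be the sublevel sets of $\phi_1$ and $\phi_1'$ just above their lowest ribbons. Both are tubular neighbourhoods of circles in $X$ that are freely homotopic to $y$. As $n\geq4$, the circles are isotopic, so a diffeomorphism supported in the interior of $X$ carries $A'$ to $A$. Transport the whole second path by this diffeomorphism. After also reparametrizing its values, we may assume that $A$ and $X$ are sublevel sets of both $\phi_1$ and $\phi_1'$, at the same two regular values.

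Every convex combination of $\phi_1$ and $\phi_1'$ has the same two sublevel sets. It has no critical point on $\partial A$ or $\partial X$, because both gradients point outwards there. A small generic perturbation of the linear path from $\phi_1$ to $\phi_1'$ therefore keeps both values regular. Its graphic $C$ has the two required level lines.

Finally, the two paths with graphic $O$ start at functions with a single critical point. Join these to $|\xi|^2$ by any generic paths, and let $L$ and $L'$ be the resulting closed graphics.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Put $n=m-1$. Fix $f_0$ as in Example~\ref{ex:splice} and $L,C,L'$ as in Lemma~\ref{lem:frame}, and let $D_\E=D(\Gamma_\E)$. The diagram $P(f_0)$ and these three graphics are finite data independent of $\E$, and $\Pi_\E$ is explicit. So $D_\E$ is computable from $\E$.

Part (a) follows from Lemma~\ref{lem:local}, Proposition~\ref{prop:necessity} and the paragraph after it.

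For (b), let $(z_i)$ be a solution. Start at the function between $K$ and $J$ in Lemma~\ref{lem:frame}. By Lemmas~\ref{lem:complete} and \ref{lem:run}, there is a path from it with graphic $\Pi_\E$, in which the block $u_i$ represents $px^{z_i}$. Insert this path, followed by its reverse, into the loop of Lemma~\ref{lem:frame}. The result is a loop with graphic $\Gamma_\E$. Example~\ref{ex:splice} turns it into a realization $f:M\to\Real^2$ of $D_\E$. The class of $u_i$ is $p+z_ix$, so $\kappa(f)=(z_i)$.
\end{proof}

We now apply the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}: every recursively enumerable set of integers is a coordinate projection of the set of integer zeros of a polynomial with integer coefficients. In particular, no algorithm decides whether a system has an integer solution.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\E$ has a solution, then $D_\E$ is realized on $M$. If it has none, then $D_\E$ is realized on no closed manifold. An algorithm for either problem would therefore decide whether $\E$ has a solution.
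\end{proof}

\begin{corollary}\label{cor:consequences}
Let $M$ be a closed manifold of dimension at least five.
\begin{enumerate}
\item[(a)] Any algorithmically checkable condition satisfied by all Pareto diagrams on $M$ is also satisfied by infinitely many diagrams that are realized on no closed manifold.
\item[(b)] Realizability on $M$ remains undecidable if the Poincar\'e polynomial of $M_c$ is prescribed in every region.
\item[(c)] For every recursively enumerable set $R\subset\Zed$, such as the set of primes, there is a diagram over whose realizations a fixed cross-ratio of the first persistent homology takes exactly the values in $R$.
\end{enumerate}
\end{corollary}

\begin{proof}
If only finitely many unrealizable diagrams $D_\E$ satisfied the condition in (a), then the condition and this finite list would decide solvability. For (b), a generic line of slope one meets each edge at most once. So the total Betti number of $M_c$ is at most the number of edges, and a diagram has a computable finite list of possible labellings. An algorithm for labelled diagrams would then give one for unlabelled diagrams. For (c), apply Theorem~\ref{thm:universal} to a system whose solution set projects onto $R$.
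\end{proof}

The same graphics settle two related realization problems. In the first, the singular value set of a stable map is taken up to diffeomorphism of the plane, with each fold arc labelled by its oriented index as in \cite{BK}.

\begin{theorem}\label{thm:cerf}
\leavevmode
\begin{enumerate}
\item[(a)] For any closed manifold $M$ of dimension at least five, no algorithm decides whether a labelled plane curve with cusps and crossings is the singular value set of a stable map $M\to\Real^2$.
\item[(b)] For any closed manifold $N$ of dimension at least four, no algorithm decides whether a graphic comes from a generic path of functions on $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Splice a smooth drawing of $\Gamma_\E$, with $|dt/ds|<1$, into the singular value set of $f_0$. If $\E$ has a solution, the map constructed above has this singular value set, up to diffeomorphism. Conversely, suppose that some stable map has it. After composing with a diffeomorphism of the plane, its singular value set is exactly the drawing. The labelled singular value set determines the arcs and tails, and by (P2) it determines their indices. So the map realizes $D_\E$, and $\E$ has a solution.

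(b) Fix a Morse function on $N$ with distinct critical values. In the graphic of the constant path, replace the lowest strand by $\Gamma_\E$. If $\E$ has a solution, this graphic is realized by inserting a rescaled loop near the absolute minimum. Conversely, the sublevel sets of any path with this graphic form a filtration over $\Gamma_\E$, and Proposition~\ref{prop:necessity} gives a solution.
\end{proof}

\section{Extensions}\label{sec:ext}

Our results leave manifolds of dimension at most four untreated. Section~\ref{sec:ribbons} is valid in every dimension. The restriction comes from Section~\ref{sec:handles}, which needs levels of dimension at least three. For Cerf graphics on $3$-manifolds the attaching circles lie on surfaces, where general position no longer makes them disjoint. We do not know whether that problem is decidable, nor the related problem for singular value sets of $2$-Morse functions on $4$-manifolds.

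\medskip

The ribbons depend on strands of index zero. Together with the ruling criterion of \cite{CP,FR}, this suggests looking for complete Morse relations among bi-filtrations whose sublevel sets and their complements are all connected. It would also be interesting to know how many components are needed for undecidability.

\medskip

Finally, we have asked for a diagram to be realized exactly. In data analysis one would be content to realize it up to additional features of small persistence. Such features allow a ribbon to be interrupted and re-formed, so Lemma~\ref{lem:ribbon} does not apply as it stands. Whether the approximate problem is decidable remains open.

\begin{thebibliography}{99}

\bibitem{AB} M. Assif P K and Y. Baryshnikov, \emph{Biparametric persistence for smooth filtrations}, arXiv:2110.09602.

\bibitem{BC} P. Bubenik and M. J. Catanzaro, \emph{Multiparameter persistent homology via generalized Morse theory}, arXiv:2107.08856.

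\bibitem{BK} R. Budney and T. Kaczynski, \emph{Bi-filtrations and persistence paths for 2-Morse functions}, arXiv:2110.08227.

\bibitem{CZ} G. Carlsson and A. Zomorodian, \emph{The theory of multidimensional persistence}, Discrete Comput. Geom. \textbf{42} (2009), 71--93.

\bibitem{Cerf} J. Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.

\bibitem{CEF} A. Cerri, M. Ethier and P. Frosini, \emph{On the geometrical properties of the coherent matching distance in 2D persistent homology}, J. Appl. Comput. Topol. \textbf{3} (2019), 381--422.

\bibitem{CP} Yu. V. Chekanov and P. E. Pushkar, \emph{Combinatorics of fronts of Legendrian links and the Arnol'd 4-conjectures}, Russian Math. Surveys \textbf{60} (2005), 95--149.

\bibitem{DFZ} R. Dougherty, C. Freiling and K. Zeger, \emph{Linear network codes and systems of polynomial equations}, IEEE Trans. Inform. Theory \textbf{54} (2008), 2303--2316.

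\bibitem{FT} G. K. Francis and S. F. Troyer, \emph{Excellent maps with given folds and cusps}, Houston J. Math. \textbf{3} (1977), 165--194.

\bibitem{FR} D. Fuchs and D. Rutherford, \emph{Generating families and Legendrian contact homology in the standard contact space}, J. Topol. \textbf{4} (2011), 190--226.

\bibitem{Gab} D. Gabai, \emph{The 4-dimensional light bulb theorem}, J. Amer. Math. Soc. \textbf{33} (2020), 609--652.

\bibitem{GK} D. T. Gay and R. Kirby, \emph{Indefinite Morse 2-functions; broken fibrations and generalizations}, arXiv:1102.0750.

\bibitem{Hae} A. Haefliger, \emph{Quelques remarques sur les applications diff\'erentiables d'une surface dans le plan}, Ann. Inst. Fourier \textbf{10} (1960), 47--60.

\bibitem{L1} F. Laudenbach, \emph{A proof of Reidemeister-Singer's theorem by Cerf's methods}, arXiv:1202.1130.

\bibitem{L2} F. Laudenbach, \emph{A proof of Morse's theorem about the cancellation of critical points}, arXiv:1307.2545.

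\bibitem{Mat} Yu. V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{Mil} J. Milnor, \emph{Lectures on the h-Cobordism Theorem}, Princeton Univ. Press, 1965.

\bibitem{Mn} N. E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem{Sm62} S. Smale, \emph{On the structure of manifolds}, Amer. J. Math. \textbf{84} (1962), 387--399.

\bibitem{Sm75} S. Smale, \emph{Optimizing several functions}, Manifolds--Tokyo 1973, Univ. of Tokyo Press, 1975, 69--75.

\bibitem{Wan} Y.-H. Wan, \emph{Morse theory for two functions}, Topology \textbf{14} (1975), 217--228.

\end{thebibliography}

\end{document}
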